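\documentclass{amsart}
\usepackage{amssymb,mathtools}

\def\kk{\Bbbk}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\N{\mathbb N}
\def\KK{\mathcal K}
\def\UU{\mathcal U}
\def\Ol{\Omega_{\mathrm{lt}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Halperin's inequality for $p$-tori]
{Halperin's inequality for actions of $p$-tori on elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

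\begin{abstract}
By a theorem of Halperin, a torus acting freely on a rationally elliptic
space~$X$ has rank at most $-\chi_\pi(X)$, where $\chi_\pi$ is the homotopy
Euler characteristic. The same statement for $(\Z/p)^r$ is false in general.
We prove it for actions that are trivial on rational homotopy, provided that
the loop space of~$X$ is $p$-locally a product of spheres and loop spaces of
spheres and that $p>6N$, where $N$ is the top degree of the rational homotopy.
There is no condition on the dimension or the Betti numbers of~$X$, and the
bound on~$p$ is optimal up to a constant factor. The result applies to
elliptic smooth toric varieties, homogeneous spaces and biquotients.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a simply connected finite complex that is rationally elliptic,
meaning that $\pi_*(X)\otimes\Q$ is finite-dimensional. Its homotopy Euler
characteristic is
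\begin{equation}
  \chi_\pi(X)=\sum_n(-1)^n\dim\pi_n(X)\otimes\Q .
\end{equation}
Halperin~\cite[Thm.~T]{Halperin} proved that a torus acting freely on~$X$ has
rank at most $-\chi_\pi(X)$, see also~\cite{AlldayHalperin}. We study the same
question for a $p$-torus $G=(\Z/p)^r$.

Toric topology supplies many examples. The elliptic moment-angle complexes have
the homotopy type of products of odd spheres~\cite{BBCG}, and dividing them by
subtori gives the elliptic partial quotients and smooth toric varieties. If a
group acts freely on such a space through the torus, then the cohomology ring
of the quotient is computed by Franz's twisted Koszul complex~\cite{Franz}.
For other actions no such model is available, and already the rank of the
group is hard to control.

For a product of $k$~spheres, the inequality $r\le k$ is the classical rank
conjecture. Equidimensional spheres were treated by Carlsson~\cite{Carlsson}
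and Adem--Browder~\cite{AdemBrowder}, and spheres of large and nearly equal
dimensions by Okutan--Yal\c{c}\i n~\cite{OkutanYalcin}.
VandeBogert~\cite{VandeBogert} has recently settled the case $p=2$.
Hanke~\cite{Hanke} showed that $r$ is at most the number of odd spheres, which
is $-\chi_\pi(X)$, if $p>3\dim X$. He suggested that Halperin's inequality
should hold for other spaces as well once $p$ is large. Some condition on~$p$
is indeed necessary.

\begin{example}\label{ex:intro}
The Heisenberg group of order~$p^3$ acts irreducibly on~$\C^p$, with its centre
acting by scalars. Hence $(\Z/p)^2$ acts without fixed points on the toric
variety~$\mathbb{CP}^{p-1}$, although $\chi_\pi(\mathbb{CP}^{p-1})=0$.
\end{example}

Our main result says that what matters is the size of~$p$ relative to the
degrees of the rational homotopy groups, not relative to the dimension.
Let $N\ge2$. We call a simply connected space~$X$ of finite type
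\emph{$p$-regular of height~$N$} if there are finitely many maps
$S^{n_j}\to X$ with $2\le n_j\le N$ such that the map
\begin{equation}\label{eq:regular}
  \prod_{n_j\text{ even}}S^{n_j-1}\times\prod_{n_j\text{ odd}}\Omega S^{n_j}
  \longrightarrow\Omega X
\end{equation}
obtained by multiplying their adjoints and their loops is a $p$-local
equivalence.

\begin{theorem}\label{thm:fixed}
Let $X$ be a finite-dimensional $G$-CW complex that is $p$-regular of
height~$N$, where $p>6N$. Assume that $G$ acts trivially
on~$\pi_*(X)\otimes\Q$. Then some subgroup of~$G$ of corank at most
$-\chi_\pi(X)$ has a fixed point. In particular, $r\le-\chi_\pi(X)$ if the
action is free.
\end{theorem}

The space in Example~\ref{ex:intro} has height $2p-1$, so the condition $p>6N$
cannot be replaced by $p>N/2$. A given elliptic finite complex is $p$-regular
of a fixed height for almost all~$p$ \cite{McGibbonWilkerson}, and an element
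of large prime order cannot act non-trivially on its rational homotopy. Thus
the theorem contains the simply connected case of Hanke's suggestion. But it
also applies at a \emph{fixed} prime to spaces of arbitrarily large dimension,
which is outside the reach of tame homotopy theory alone.

Theorem~\ref{thm:fixed} follows from a statement about equivariant cohomology.
Let $\kk$ be an algebraic closure of~$\F_p$, and write
$H^*(BG;\kk)=\kk[t_1,\dots,t_r]\otimes\Lambda(s_1,\dots,s_r)$.

\begin{theorem}\label{thm:krull}
Let $X$ be a $G$-space that is $p$-regular of height~$N$, where $p>6N$. Assume
that $H^*(X;\F_p)$ is finite-dimensional and that $G$ acts trivially
on~$\pi_*(X)\otimes\Q$. Then the image of~$\kk[t_1,\dots,t_r]$
in~$H_G^*(X;\kk)$ has Krull dimension at least $r+\chi_\pi(X)$.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $G=(\Z/p)^r$ act freely and continuously on a simply connected
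manifold~$X$, and trivially on its rational homotopy.
\begin{enumerate}
\item[(i)] Let $X$ be a rationally elliptic smooth toric variety whose fan has
$k$~minimal non-faces, each with at most $m$~elements. If $p>12m$, then
$r\le k-b_2(X)$.
\item[(ii)] Let $X=\Gamma/\!\!/K$ be a homogeneous space or biquotient of
compact connected Lie groups whose simple factors have Coxeter numbers at
most~$m$. If $p>12m$ and $\pi_n(X)$ has no $p$-torsion for $n\le2m$, then
$r\le\rank\Gamma-\rank K$.
\end{enumerate}
\end{corollary}

The proof begins like those of Halperin and Hanke. We build a finitely
generated Sullivan algebra that models the Borel construction in low degrees,
and we consider the zero set of the pure parts of its differential. This
algebra need not compute~$H^*_G(X)$ in high degrees, because of Massey products
of length~$p$ and more. We therefore restrict to the line through a given zero
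and complete the Sullivan algebra to an associative model valid in all degrees.
As in~\cite{Franz,Franz:hga}, the restriction is possible because the cochains
on the classifying space of a torus are formal to the right extent. The new
ingredient is a filtration of the associative model which shows that the
unknown higher operations cannot kill the unit (Lemma~\ref{lem:excess} and
Proposition~\ref{prop:unit}). The same filtration gives a mod~$p$ substitute
for Halperin's finiteness theorem (Proposition~\ref{prop:finite}).

\section{Tame algebras}\label{sec:tame}

From now on we work under the assumptions of Theorem~\ref{thm:krull}.
Coefficients are in~$\kk$, and differentials have degree~$+1$. A map of
complexes is an \emph{$m$-equivalence} if it is bijective on~$H^i$ for $i\le m$
and injective on~$H^{m+1}$. We regard cochains as $E_\infty$-algebras in the
derived $\infty$-category~$D(\kk)$, and relative tensor products are
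derived~\cite{Lurie}. We write $\Sym$ for the free graded commutative algebra.

A \emph{filtered} object is a functor $(\N,\le)\to D(\kk)$. We call the index
the \emph{weight}, and we use the Day tensor product. An unfiltered algebra is
regarded as a constant functor. The value of a tensor product in weight~$w$
depends only on the values of the factors in weights at most~$w$. Hence the
restriction to weights less than~$p$ is a symmetric monoidal functor that
preserves colimits. A \emph{tame map} between filtered algebras is an algebra
map between their restrictions. This is a version of the filtered algebras of
Cenkl--Porter~\cite{CenklPorter} used in~\cite{Hanke}.

Our strict filtered algebras will be free as graded (commutative) algebras.
The generators have weights, the weight of a monomial is the sum of those of
its factors, and the differential does not increase weights.

\begin{lemma}\label{lem:tame} \leavevmode
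\begin{enumerate}
\item[(i)] Let $M'=M\otimes\Sym(g)$ be obtained from a filtered cdga~$M$ by
adjoining a generator of positive weight with $dg\in M$. In weights less
than~$p$, this is the attachment of an $E_\infty$-cell to~$M$ along~$dg$.
\item[(ii)] Let $B$ be a filtered $E_1$-algebra built from cells of weight less
than~$p$. Then every tame map from~$B$ to a filtered $E_1$-algebra comes from a
map of filtered algebras, unique up to homotopy.
\end{enumerate}
The same holds over a base ring and in the presence of a second filtration.
\end{lemma}

\begin{proof}
For~(i), filter both algebras by the number~$q$ of occurrences of~$g$. The
graded pieces are $M\otimes(g^{\otimes q})_{h\Sigma_q}$ and
$M\otimes(g^{\otimes q})_{\Sigma_q}$. They agree for $q<p$, and for $q\ge p$
both vanish in weights less than~$p$. For~(ii), note that the space of
extensions over a cell of weight~$w$ only involves the target in weight~$w$.
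\end{proof}

Embed $G$ into $T=(S^1)^r$ and set $S=C^*(BT)$. We allow $t_1,\dots,t_r$ to be
any $\kk$-basis of~$H^2(BT)$. Giving each~$t_i$ weight~$2$, we get a tame
$E_\infty$-map $\kk[t]=\kk[t_1,\dots,t_r]\to S$. Let $\tau_i$ be a variable of
degree~$1$ and weight~$2$ with $d\tau_i=t_i$, and put
\[
  S\langle\tau_i\rangle=S\otimes_{\kk[t]}\bigl(\kk[t]\otimes\Lambda(\tau_i)\bigr).
\]
This $E_\infty$-algebra is defined in weights less than~$p$, and from
weight~$2$ on it is the cone of $t_i\colon S[-2]\to S$. The next two lemmas are
standard obstruction arguments based on the evenness of~$H^*(BT)$, compare
\cite{Angeltveit} and~\cite{Franz:hga,HahnWilson}.

\begin{lemma}\label{lem:quotient}
There is a filtered $E_1$-algebra~$C_i$ over~$S$, built from cells of
degree~$1$, that is tamely equivalent to~$S\langle\tau_i\rangle$ and whose
underlying $S$-module is the cone of~$t_i$.
\end{lemma}

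\begin{proof}
We attach cells $a_1,a_2,\dots$ of weights $2,4,\dots$ such that the associated
graded algebra is the tensor product of~$S$ with the cobar resolution of an
exterior algebra, $da_q=\pm\sum a_ja_{q-j}$. The cell~$a_1$ is attached
along~$t_i$ and sent to~$\tau_i$. After $a_{q-1}$ has been attached, the part of
weight $2q-2$ is the cone of~$t_i$. The next graded piece is a free $S$-module
on the class of $\sum a_ja_{q-j}$, which has degree~$2$. This class lifts to
weight~$2q$ since the cone has no odd cohomology. If $2q<p$, we change the lift
by a class from the cone so that it maps to zero in~$S\langle\tau_i\rangle$.
We attach~$a_q$ along it.
\end{proof}

\begin{lemma}\label{lem:E2}
Let $u$ have degree and weight~$2$. The tame map $\kk[u]\to S$, $u\mapsto t_1$,
comes from a map of filtered $E_2$-algebras. Moreover, any $E_2$-map
$\kk[u]\to\kk$ is homotopic to the augmentation.
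\end{lemma}

\begin{proof}
The $E_2$-indecomposables of an augmented algebra are the double desuspension
of its reduced double bar construction~\cite{BasterraMandell}. The double bar
construction of~$\kk[u]$ is a divided power algebra on a class of degree~$0$.
By induction on the weight, $\kk[u]$ therefore has an $E_2$-cell structure with
one cell of degree~$2$ in each positive even weight. The obstructions to
extending the map lie in $H^3(S)=0$, and those to the homotopy in $H^2(\kk)=0$.
\end{proof}

\section{A Sullivan algebra for the Borel construction}\label{sec:sullivan}

\subsection{The model}

Since $p>6N$, the equivalence~\eqref{eq:regular} shows that $\pi_n(X)_{(p)}$ is
free over~$\Z_{(p)}$ for $n\le N$, with the given spheres as a basis. So $G$
acts trivially on these groups. It also shows that $H_*(\Omega X)$ is generated
as an algebra by the corresponding spherical classes, which have degrees
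$n_j-1<N$. Hence $G$ acts trivially on~$H_*(\Omega X)$, too. We set
\[
  V=\bigoplus_{n\le N}V^n,\qquad V^n=\Hom(\pi_n(X),\kk),\qquad A=C^*(X_G),
\]
and we introduce the weights
\begin{equation}\label{eq:weights}
  \wt(s_i)=1,\qquad \wt(t_i)=2,\qquad \wt(g)=3(|g|-1)\quad\text{for $g\in V$}.
\end{equation}

\begin{proposition}\label{prop:model}
There are a filtered cdga $M=\kk[t]\otimes\Lambda(s)\otimes\Sym V$ with
differential~$Q$ and a tame $E_\infty$-map $M\to A$ extending
$\kk[t]\to S\to A$ such that:
\begin{enumerate}
\item[(i)] The elements $s_i$ and~$t_i$ are cocycles representing the classes
of the same name. For $g\in V^n$, the element~$Qg$ is a polynomial in them and
in~$V^{<n}$.
\item[(ii)] The induced tame map $M_X=M/(s,t)\to C^*(X)$ is an
$(N+1)$-equivalence in weight $p-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is a tame Hirsch lemma in the sense of~\cite{Hanke}. Localize $X_G\to BG$
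fibrewise at~$p$ and let $BG=P_1\leftarrow P_2\leftarrow\cdots$ be the
Moore--Postnikov tower. We construct tame maps
$M_n=\kk[t]\otimes\Lambda(s)\otimes\Sym V^{\le n}\to C^*(P_n)$ that are
$(N+1)$-equivalences in weight $p-1$. Note that all monomials of degree at most
$N+3$ have weight at most $3(N+2)<p$. The case $n=1$ is clear from
Lemma~\ref{lem:tame}.

For $2\le n\le N$, the fibration $P_n\to P_{n-1}$ is principal. Represent the
transgression of each basis element $g\in V^n$ by a cocycle $Qg\in M_{n-1}$.
Consider a monomial in~$Qg$ with $b$~factors from~$V$ and of degree~$a$ in the
other variables. Its weight is $3(n-1)+6-2a-3b$. We have $a\ge3$ if $b=0$ and
$a\ge2$ if $b=1$, so the weight is at most~$\wt(g)$.

Filter $C^*(P_n)$ by the Postnikov filtration of the cochains on the fibre and
$M_n$ by the degree in~$V^n$. By Lemma~\ref{lem:tame}, the map extends to~$M_n$
compatibly with these filtrations and such that $g$ represents the
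corresponding class on the fibre. The cohomology of the fibre is $\Sym V^n$ in
degrees less than $n+2p-2$. Hence the map is an $(N+1)$-equivalence on the
associated graded objects, and so it is one itself.

We take $M=M_N$. The same induction for the fibres over a point of~$BG$
compares $M_X$ with the $N$-th Postnikov stage of~$X_{(p)}$. This proves~(ii)
because $\pi_n(X)_{(p)}$ vanishes for $N<n\le N+2$.
\end{proof}

\subsection{Stationary points}

Choose a homogeneous basis of~$V$. We write $e$ for its even elements and
$\kk[t,e]$ for the quotient of~$M$ by all odd generators. For an odd
generator~$g$, let $f_g\in\kk[t,e]$ be the image of~$Qg$. Let $Z$ be the common
zero set of these weighted homogeneous polynomials. We write its points as
$z=(\alpha,\epsilon)$, where $\alpha\in\kk^r$. By Krull's theorem,
\begin{equation}\label{eq:dimZ}
  \dim Z\ge r+\chi_\pi(X).
\end{equation}
The fibre~$Z_0$ over $\alpha=0$ is the analogous zero set for the trivial group
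and the algebra~$M_X$.

For each odd generator~$o$, including the~$s_i$, we define a $\kk[t]$-linear
derivation~$\xi_o$ of~$\kk[t,e]$ by
\[
  Qe\equiv\sum_o o\,\xi_o(e)
\]
modulo products of three odd generators. We call $z\in Z$ \emph{stationary} if
all $\xi_o(e)$ vanish at~$z$. The origin is stationary by
Proposition~\ref{prop:model}\,(i).

\begin{lemma}\label{lem:stationary} \leavevmode
\begin{enumerate}
\item[(i)] If $Z_0=\{0\}$, then the projection $Z\to\kk^r$ is finite, and every
point of~$Z$ is stationary.
\item[(ii)] If $r=0$ and $Z\ne\{0\}$, then $Z$ contains a non-zero stationary
point.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of the equation $Q^2g=0$ that is linear in the odd generators shows
that each $\xi=\xi_o$ preserves the ideal generated by the~$f_g$. Moreover,
$\xi$ lowers the cohomological degree in the variables~$e$, and this degree is
at most $N+1$ for~$f_g$. On polynomials of such degree,
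$\exp(\lambda\xi)=\sum_{j\le N}\lambda^j\xi^j/j!$ is defined and
multiplicative. Hence for any $z\in Z$ the curve~$z(\lambda)$ with coordinates
$\alpha$ and $(\exp(\lambda\xi)e)(z)$ lies in~$Z$. If all these curves are
constant, then $z$ is stationary.

In case~(i), the projection is finite by the graded Nakayama lemma. Each curve
lies in a fibre and is therefore constant.

In case~(ii), let $n$ be maximal such that the set $Z'\subset Z$ where all
coordinates of degree less than~$n$ vanish is not~$\{0\}$. As before, the
projection of~$Z'$ to the coordinates of degree~$n$ is finite. Each $\xi(e)$ is
a polynomial without constant term in generators of degree less than~$|e|$. So
a curve through a point of~$Z'$ stays in a fibre of this projection.
\end{proof}

\section{Restriction to a line}\label{sec:line}

In this section and the next we fix a stationary point $z=(\alpha,\epsilon)$,
and we assume that $\alpha\ne0$ or $r=0$. In the first case we choose the~$t_i$
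such that $\alpha=(1,0,\dots,0)$. Let
\[
  M_z=\kk[u]\otimes\Lambda(s)\otimes\Sym V
\]
be the cdga over~$\kk[u]$ obtained from~$M$ by substituting $\alpha_iu$
for~$t_i$.

\begin{proposition}\label{prop:R}
Put $X'=X\times_GT$. There is a filtered $E_1$-algebra~$R$ over~$\kk[u]$
together with
\begin{enumerate}
\item[(i)] an $E_1$-map $A\to R$ that sends $t_i$ to $\alpha_iu$ in cohomology,
\item[(ii)] a tame map $M_z\to R$ of $E_1$-algebras over~$\kk[u]$,
\item[(iii)] an equivalence $R\otimes_{\kk[u]}\kk\simeq C^*(X')$ of unfiltered
$E_1$-algebras.
\end{enumerate}
The~$s_i$ are sent to a basis of~$H^1(X')$, and the composition
$M_z\to C^*(X')\to C^*(X)$ is the map through $M_X=M_z/(s,u)$.
\end{proposition}

\begin{proof}
For $r=0$ take $R=\kk[u]\otimes C^*(X)$. Otherwise set
\[
  R=A\otimes_SC_2\otimes_S\dots\otimes_SC_r .
\]
This is an $E_1$-algebra over~$S$, hence over~$\kk[u]$ by Lemma~\ref{lem:E2}.
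By Lemma~\ref{lem:quotient}, it receives a tame map from
$M\otimes\Lambda(\tau_2,\dots,\tau_r)$. The projection of this cdga onto~$M_z$
is a quasi-isomorphism in each weight, which gives~(ii).

Since $C_i$ has cells of degree~$1$ only, there is a map of $S$-algebras
$C_i\to\kk$, unique up to homotopy. We get a map
$R\to A\otimes_S\kk\simeq C^*(X')$, where the equivalence is the
Eilenberg--Moore theorem. By the second part of Lemma~\ref{lem:E2}, it factors
through $R\otimes_{\kk[u]}\kk$. Both sides arise from~$A$ by forming the cones
of $t_1,\dots,t_r$, which proves~(iii). The last claim holds by construction and
because $H^1(BG)\to H^1(T/G)\to H^1(X')$ are isomorphisms.
\end{proof}

We now change the generators of~$M_z$. First we replace each even generator~$e$
by $e-\epsilon_e\,u^{|e|/2}$. Let us call the~$s_i$ and the generators from~$V$
\emph{letters}. Because $z$ lies in~$Z$, the differential has no terms without
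letters, so that
\[
  Q=Q_1+Q_{\ge2},
\]
where $Q_1g$ is the part of~$Qg$ that is linear in the letters. Because $z$ is
stationary, $Q_1$ vanishes on the even letters. It also vanishes on the~$s_i$.

Next we perform Gaussian elimination, going through the odd letters~$g$ by
increasing degree. We subtract $\kk[u]$-multiples of earlier ones from~$g$ to
remove from~$Q_1g$ the even letters that have been paired already. If something
remains, we use it to replace an even letter of highest degree occurring in it.
As a result there are disjoint \emph{pairs} $(g,e)$ of an odd and an even
letter such that
\begin{equation}\label{eq:pairs}
  Q_1g=u^{j}e\qquad\text{for some $j=j(g)\ge1$},
\end{equation}
and $Q_1$ vanishes on all other letters. All these substitutions respect the
weight filtration.

We also record the following fact.

\begin{lemma}\label{lem:Tor}
The algebra~$\UU$ dual to the coalgebra $\Tor^{C^*(X')}(\kk,\kk)$ is the tensor
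product $H_*(\Omega X)\otimes\kk[[\zeta_1,\dots,\zeta_r]]$ with $|\zeta_i|=0$.
\end{lemma}

\begin{proof}
Consider the fibration $X\to X'\to T/G$. The group $\pi_1(X')=\Z^r$ acts
through~$G$, hence trivially on~$H_*(\Omega X)$ and nilpotently on~$H^*(X)$.
Thus $H_*(\Omega X')=H_*(\Omega X)\otimes\kk[\Z^r]$, and
$C^*(X')\otimes_{C^*(T/G)}\kk\simeq C^*(X)$ by~\cite{Dwyer}. It follows that
\[
  \kk\otimes_{C^*(X')}C^*(X)\simeq\kk\otimes_{C^*(T/G)}\kk
\]
is the space of continuous functions $\Z_p^r\to\kk$, placed in degree~$0$. It
is a trivial $C^*(X)$-module as $X$ is simply connected. Tensoring it
with~$\kk$ over~$C^*(X)$, we see that the Eilenberg--Moore map identifies
$\Tor^{C^*(X')}(\kk,\kk)$ with the functions $\Z^r\to H^*(\Omega X)$ that are
$p$-adically continuous. The claim follows by dualizing.
\end{proof}

\section{A twisted cobar construction}\label{sec:cobar}

\subsection{Words}

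Let $\KK$ be the Koszul dual coalgebra of $\Lambda(s)\otimes\Sym V$. It is dual
to the free graded commutative algebra with one generator of degree $|g|-1$ for
each letter~$g$. Its basis consists of the multisets~$\mu$ of letters in which
no even letter is repeated. Let $\Omega$ be the tensor product of~$\kk[u]$ with
the cobar construction on~$\KK$. This is the free associative $\kk[u]$-algebra
on \emph{cells}~$[\mu]$, one for each $\mu\ne\varnothing$, of degree
$1+\sum_{g\in\mu}(|g|-1)$.

We denote the cobar differential by~$d_0$. The algebra map
$\pi\colon\Omega\to M_z$ sending $[g]$ to~$g$ and all other cells to~$0$ is a
quasi-isomorphism from $(\Omega,d_0)$ to $(M_z,0)$. By naturality, $Q_1$
induces a derivation~$\delta_1$ of~$\Omega$. It sends cells to $\kk[u]$-linear
combinations of cells and satisfies $\pi\delta_1=Q_1\pi$ and
$\delta_1^2=d_0\delta_1+\delta_1d_0=0$.

A \emph{word} is a product of cells and a power of~$u$. Its \emph{content} is
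the multiset of all its letters. For a word with $n$~cells, let $\sigma$ be the
number of its letters~$s_i$ and $v$ the number of its letters from~$V$, and let
$\lambda$ be the sum of $|g|-1$ over all its letters. We put $c=3N$ and define
the \emph{type} and the \emph{excess} of the word by
\begin{equation}
  \kappa=(\lambda,\sigma,-v),\qquad \ex=3\lambda+\sigma-cn .
\end{equation}
Both are additive. Types are ordered lexicographically, which is a
well-ordering as $v\le\lambda$. The number $3\lambda+\sigma$ is the total
weight of the letters. The map~$d_0$ preserves the type and lowers the excess
by~$c$, while $\delta_1$ lowers the type.

A cell is \emph{light} if its weight is less than~$p$ and \emph{heavy}
otherwise. We write $\Ol$ for the subalgebra generated by the light cells.
Every letter has weight less than~$c$, and $p>2c$. Hence
\begin{equation}\label{eq:basic}
  \ex[g]<0\quad\text{for a letter~$g$},\qquad
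  \ex[\mu]>c\quad\text{for a heavy cell~$[\mu]$}.
\end{equation}

We decompose $\Omega=\Omega_0\oplus\Omega_+$, where $\Omega_+$ is spanned by
the words containing a paired letter. Then $\delta_1$ vanishes on~$\Omega_0$.

\begin{lemma}\label{lem:contraction} \leavevmode
\begin{enumerate}
\item[(i)] There are $\kk[u]$-linear maps $\iota\colon M_z\to\Omega$ and
$h\colon\Omega\to\Omega$ of degrees $0$ and~$-1$ that preserve the content and
the power of~$u$ and satisfy
\begin{gather*}
  \pi\iota=1,\qquad d_0h+hd_0=1-\iota\pi,\qquad
  h^2=h\iota=\pi h=0,\\ h\delta_1+\delta_1h=0 .
\end{gather*}
\item[(ii)] The complex $(\Omega_+[u^{-1}],\delta_1)$ has a contracting
homotopy~$\eta$ that raises the excess by less than~$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:pairs} we have $\delta_1=\sum u^{j(g)}\partial_g$, where the sum is
over all pairs $(g,e)$ and $\partial_g$ replaces one letter~$g$ by~$e$. The
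operators~$\partial_g$ are defined over~$\kk$, anticommute and square to zero.

Fix the multiplicity of each unpaired letter and the total number of letters
from each pair. The corresponding parts of $\Omega/u$ and~$M_z/u$ are
finite-dimensional modules, graded by the content, over the exterior algebra on
those~$\partial_g$ whose pair occurs. These modules are free. Indeed, each is a
sum of external tensor products with one factor for each such pair. This factor
is $\partial_g$-acyclic, because the Koszul complex of a pair and its divided
power version are exact in positive polynomial degrees.

Therefore $\pi$ splits as a map of graded modules, and its kernel is a bounded
exact complex of projectives. A splitting and a contraction of square zero
give~(i). For~(ii), choose on each part a pair that occurs and a contraction
for~$\partial_g$ that anticommutes with the other operators, and divide it
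by~$u^{j(g)}$. It raises the excess by $\wt(g)-\wt(e)<c$.
\end{proof}

By degree reasons, $h$ lowers the number of cells by one. So it raises the
excess by~$c$. The image of~$\iota$ is spanned by words in the cells~$[g]$,
which have non-positive excess.

\begin{lemma}\label{lem:reduce}
Let $d=d_0+\tilde\delta$ be a differential on an $h$-stable span of words such
that $\tilde\delta$ lowers the type. For any element~$w$, iterating
$w\mapsto w-dhw$ leads after finitely many steps to an element $w-db$
annihilated by~$h$, where $b$ lies in the image of~$h$. If $\pi d=Q\pi$ and $w$
is a cocycle in the kernel of~$\pi$, then $w=db$.
\end{lemma}

\begin{proof}
We have $h(w-dhw)=-h\tilde\delta hw$, which has lower type than~$hw$. A
cocycle~$w'$ annihilated by $h$ and~$\pi$ satisfies
$w'=hd_0w'=-h\tilde\delta w'$ and therefore vanishes.
\end{proof}

\subsection{The model}

The next result is a perturbed model in the spirit of
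Halperin--Stasheff~\cite{HalperinStasheff}.

\begin{proposition}\label{prop:cobar}
There are a $\kk[u]$-linear derivation~$\delta$ of~$\Omega$ such that
$d=d_0+\delta_1+\delta$ is a differential and an equivalence $(\Omega,d)\to R$
of unfiltered $E_1$-algebras over~$\kk[u]$ with the following properties.
\begin{enumerate}
\item[(i)] The derivation~$\delta$ lowers the type, and $h\delta[\mu]=0$ for
every cell.
\item[(ii)] $\Ol$ is a filtered sub-dga. The map $\pi\colon\Ol\to(M_z,Q)$ is a
dga map and a quasi-isomorphism in each weight less than~$p$, and $\Ol\to R$
lifts its composition with the tame map $M_z\to R$.
\item[(iii)] The linear forms dual to the cells~$[g]$ with $g\in V$ span a Lie
algebra~$L$ with $UL=H_*(\Omega X)$. Its bracket is dual to the quadratic part
of the differential of~$M_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the light cells.} We proceed by induction on the type. For a
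light cell~$[\mu]$, put $\theta=Q_{\ge2}\,\pi[\mu]$. A monomial in~$Q_{\ge2}g$
has a smaller value of~$\lambda$ than~$g$ unless it is a product of two letters
without a factor~$u$. In that case both letters come from~$V$ by
Proposition~\ref{prop:model}\,(i). Hence $\iota\theta$ has lower type
than~$[\mu]$. The element
\[
  w=d\bigl(d_0[\mu]+\delta_1[\mu]+\iota\theta\bigr)
\]
is defined already. It is a cocycle in the kernel of~$\pi$, of lower type
than~$[\mu]$ and of weight at most~$\wt[\mu]$. Write $w=db$ as in
Lemma~\ref{lem:reduce} and set $\delta[\mu]=\iota\theta-b$. This gives~(i) for
the light cells. Together with Lemmas~\ref{lem:reduce} and~\ref{lem:tame} it
also gives~(ii).

The construction shows as well that the ideal $J\subset\Ol$ generated by~$u$
and the cells containing some~$s_i$ is stable under~$d$. The composition
$\Ol/J\to M_X\to C^*(X)$ is an $N$-equivalence. Hence it is injective on
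$\Tor(\kk,\kk)$ in degrees less than~$N$.

\emph{Step 2: the light cells survive in $\Tor$.} The differential of~$\Ol/u$
has no linear terms since these would raise~$\lambda$. So
$\KK_{\mathrm{lt}}=\Tor^{\Ol/u}(\kk,\kk)$ is spanned by~$1$ and the light
cells. Its coproduct is the quadratic part of the differential, which is the
coproduct of~$\KK$ up to terms of lower type. We claim that the coalgebra map
\begin{equation}\label{eq:inj}
  \KK_{\mathrm{lt}}\longrightarrow\Tor^{C^*(X')}(\kk,\kk)
\end{equation}
is injective. It suffices to check this on a homogeneous primitive
element~$x\ne0$. Its terms of highest type are primitive in~$\KK$, hence
letters. If $x$ has degree~$0$, then it is a linear combination of the~$s_i$,
and these form a basis of~$H^1(X')$. Otherwise $x$ has degree less than~$N$ and
contains no~$s_i$. Then its image in $\Tor^{C^*(X)}(\kk,\kk)$ is non-zero by
Step~1.

\emph{Step 3: a basis of~$\UU$.} By~\eqref{eq:inj} we can choose for each
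letter~$g$ a homogeneous element $g^*\in\UU$ that is~$1$ on~$[g]$ and vanishes
on the other basis elements of~$\KK_{\mathrm{lt}}$. By Lemma~\ref{lem:Tor},
the~$s_i^*$ are central, and we may take them as the variables~$\zeta_i$.

The light cells without any~$s_i$ span, together with~$1$, a
subcoalgebra~$\KK'$. The surjective algebra map from
$\UU/(\zeta)=H_*(\Omega X)$ to the dual of~$\KK'$ is bijective in degrees at
most~$2N$. This follows from~\eqref{eq:regular} by comparing dimensions, because
all cells with $\sigma=0$ and $\lambda\le2N$ are light. In the dual of~$\KK'$,
the ordered monomials in the~$g^*$ are unitriangular with respect to the cells.
Moreover, the value of a commutator $[g^*,g'^*]$ on~$[\mu]$ is a multiple of
the coefficient of~$gg'$ in $\pi d[\mu]=Q\pi[\mu]$. It vanishes unless $\mu$ is
a letter.

Since $H_*(\Omega X)$ is generated in degrees less than~$N$, we conclude that
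the~$g^*$ with $g\in V$ generate it and span a Lie subalgebra. Comparing
dimensions once more gives~(iii).

By Nakayama's lemma, the ordered monomials~$m_\mu$ in all the~$g^*$ form a
topological basis of~$\UU$. A commutator of two generators is a linear
combination of generators plus an element of~$(\zeta)$. So $m_\mu m_{\mu'}$
equals the product in the free graded commutative algebra, up to monomials of
higher type. Dually, with respect to the dual basis the coproduct of
$\Tor^{C^*(X')}(\kk,\kk)$ is that of~$\KK$ up to terms of lower type. A light
cell~$[\mu]$ differs from the dual of~$m_\mu$ by terms of lower type. We can
therefore include the light cells in the basis without losing this property.

\emph{Step 4: the heavy cells.} The map $\Ol\to R$ is a $0$-equivalence. We
turn it into an equivalence in the usual way, by killing the cohomology of its
cone with cells of degree~$1$, then with cells of degree~$2$, and so on. A
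linear term in the differential of a new cell modulo~$u$ can only involve light
cells, and by Step~2 there is none. Hence $1$ and the span of all cells form
the coalgebra $\Tor^{C^*(X')}(\kk,\kk)$. Using the basis from Step~3, we
identify the resulting algebra with~$\Omega$.

A word in~$d[\mu]$ with $n$~cells and the factor~$u^j$ has
$\lambda=\lambda(\mu)+2-n-2j$. So it has lower type than~$[\mu]$ unless $(n,j)$
is $(1,0)$, $(0,1)$ or~$(2,0)$. The first case does not occur. In the second
one $\sigma$ decreases. The third one is the coproduct. Thus $d-d_0$ lowers the
type, and so does $\delta=d-d_0-\delta_1$.

Finally, we go through the heavy cells by increasing type. We apply
Lemma~\ref{lem:reduce} to $w=\delta[\mu]$ and replace the generator~$[\mu]$ by
$[\mu]-b$. This achieves $h\delta[\mu]=0$. As $b$ has lower type than~$[\mu]$,
the map $d-d_0$ still lowers the type.
\end{proof}

We know nothing about the elements $\pi\delta[\mu]$ for heavy cells. They
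include Massey products like $\langle s_i,\dots,s_i\rangle$ of length~$p$,
see~\cite{Kraines}. The following estimate holds regardless of their values.

\begin{lemma}\label{lem:excess}
The derivation~$\delta$ lowers the excess by at least~$c$.
\end{lemma}

\begin{proof}
We prove this for a cell $x=[\mu]$ by induction on the type. Apply~$h$ to the
identity
\[
  0=d^2x=d_0\delta x+\delta_1\delta x+\delta\delta_1x+\delta d_0x+\delta\delta x .
\]
The first term gives $\delta x-\iota\pi\delta x$ because $h\delta x=0$. The
second one disappears since $h$ anticommutes with~$\delta_1$. So does the third
one, since $\delta_1x$ is a linear combination of cells. Hence
\begin{equation}\label{eq:recursion}
  \delta x=\iota\pi\delta x-h\delta d_0x-h\delta(\delta x).
\end{equation}

We claim that the first two terms on the right have excess at most $\ex x-c$.
For the second one this holds by induction. If $x$ is heavy, then it holds for
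the first one by~\eqref{eq:basic}. If $x$ is light, then
$\pi\delta x=Q_{\ge2}\pi x$. Its monomials have at least two letters and weight
at most~$\wt x$, so their excess is at most $\wt x-2c=\ex x-c$.

By induction, $h\delta$ does not raise the excess of the words occurring
in~$\delta x$, and it lowers their type. Solving~\eqref{eq:recursion} by
iteration therefore proves the claim.
\end{proof}

\begin{proposition}\label{prop:unit}
No coboundary in~$\Omega[u^{-1}]$ is the sum of~$1$ and an element of negative
excess. In particular, $u$ is not nilpotent in~$H^*(R)$.
\end{proposition}

\begin{proof}
Define operators $D$ and~$H$ on~$\Omega[u^{-1}]$ to be $d_0$ and~$h$
on~$\Omega_0[u^{-1}]$, and $\delta_1$ and~$\eta$ on~$\Omega_+[u^{-1}]$. Then
$DH+HD=1-\Pi$, where $\Pi$ is the projection to the first summand followed
by~$\iota\pi$. The difference $P=d-D$ is $\delta$ on the first summand and
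$d_0+\delta$ on the second. By Lemma~\ref{lem:excess} it lowers the excess by
at least~$c$. We have
\[
  dH+Hd=1-\Pi+\Theta,\qquad \Theta=PH+HP .
\]
The terms of~$\Theta$ involving~$\eta$ lower the excess. The remaining terms
are composed of $h$ and~$\delta$, so they do not raise the excess and lower the
type.

Suppose that $db=1+y$, where $y$ has negative excess. Then
\[
  b-dHb=\Pi b+Hy-\Theta b ,
\]
and the first two terms on the right have excess less than~$c$. The pairs
$(\ex,\kappa)$ with $\ex\ge c$ are well-ordered. After finitely many such
replacements we may therefore assume that $b$ has excess less than~$c$. Then
$(d_0+\delta)b$ has negative excess, and every word in~$\delta_1b$ contains a
cell. Thus the word~$1$ does not occur in~$db$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Over~$\Q$, the next statement is due to Halperin~\cite{Halperin}. His proof
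does not apply here because $M_X$ need not compute~$H^*(X)$.

\begin{proposition}\label{prop:finite}
We have $Z_0=\{0\}$.
\end{proposition}

\begin{proof}
We work with the trivial group. If the claim is false, then by
Lemma~\ref{lem:stationary} there is a stationary point $\epsilon\ne0$. Let $n$
be the lowest degree of a generator~$e$ with $\epsilon_e\ne0$. Let $\Omega$ be
the model of $\kk[u]\otimes C^*(X)$ associated with~$\epsilon$. Let $B$ be the
reduction modulo~$u$ of the model associated with the origin. This is a model
of~$C^*(X)$, and we denote its augmentation ideal by~$I$.

We first construct a cocycle in~$B$. The equations $f_g(\epsilon)=0$ for
$|g|=2n-1$ say that the odd element $x=\sum_{|e|=n}\epsilon_e\,e^*\in L$ has
square zero. For $e$ of degree~$n$ with $\epsilon_e\ne0$, the power~$e^p$ is a
cocycle in the Chevalley--Eilenberg complex of~$L$. Its class in
$\Ext_{UL}(\kk,\kk)$ restricts to a non-zero element of the polynomial algebra
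$\Ext_{\Lambda(x)}(\kk,\kk)$.

The filtration of~$B$ by the powers of~$I$ gives a multiplicative spectral
sequence whose second page is the graded commutative algebra
$\Ext_{UL}(\kk,\kk)$. Each $p$-th power of an even class survives one more
page. Moreover, the spectral sequence stops at a finite page, as in Ginsburg's
theorem~\cite{Ginsburg}. To see this, note that $B$ is quasi-isomorphic to a
finite-dimensional quotient. So for large~$a$ the inclusion $I^a\to B$ is zero
in the derived category of right $B$-modules. Tensoring it with the semifree
left module~$I^l$ shows that $I^{a+l}\to I^l$ is zero in cohomology for
all~$l$.

Hence for a large power~$q$ of~$p$ there is a cocycle $E\in I^q$ of
degree~$qn$ whose leading term represents~$e^q$. The linear form
$x^{\otimes q}$ takes a non-zero value~$\gamma$ on it. If $q$ is large enough,
then $E$ is a coboundary because $H^*(X)$ is finite-dimensional.

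Next we choose a dga map $\psi\colon B\to\Omega$ representing
$C^*(X)\to\kk[u]\otimes C^*(X)$. On the light cells we lift the composition
of~$\pi$ with $M_X\to\kk[u]\otimes M_X$, using
Proposition~\ref{prop:cobar}\,(ii). Then we extend it over the heavy cells.
The constant term of $\psi[\mu]$, that is, its component in~$\kk[u]$, vanishes
for cells of degree less than~$n$. For cells of degree~$n$ it is
$x([\mu])\,u^{n/2}$. For a cell of degree~$m$, all other words in~$\psi[\mu]$
have excess at most
\[
  3(m-1)-c<3(m-n).
\]
Thus $\psi[\mu]$ has excess at most $3(m-n)$, and equality only occurs for the
constant term of a cell of degree~$n$.

Each word in~$E$ has degree~$qn$ and at least $q$~cells. Adding up the
estimates, we find that $\psi(E)$ is $\pm\gamma\,u^{qn/2}$ plus an element of
negative excess. This contradicts Proposition~\ref{prop:unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krull}]
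By Proposition~\ref{prop:finite} and Lemma~\ref{lem:stationary}, all points
of~$Z$ are stationary and the projection $Z\to\kk^r$ is finite.
By~\eqref{eq:dimZ}, its image~$W$ is a closed cone of dimension at least
$r+\chi_\pi(X)$.

Let $F\in\kk[t]$ be homogeneous of polynomial degree~$j$ and zero
in~$H_G^*(X)$. For $0\ne\alpha\in W$, Proposition~\ref{prop:R} shows that
$F(\alpha)\,u^j$ vanishes in~$H^*(R)$. Hence $F(\alpha)=0$ by
Proposition~\ref{prop:unit}. So the kernel of $\kk[t]\to H^*_G(X)$ vanishes
on~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Identify $\kk^r$ with $G\otimes\kk$. Suppose that $\alpha\in W$ lies in none of
the subspaces $G_x\otimes\kk$ given by the isotropy groups. For each of these
finitely many subspaces, choose a linear form that vanishes on it, but not
at~$\alpha$. Their product~$F$ vanishes in the equivariant cohomology of each
orbit. By induction over the skeleta, it is nilpotent in~$H_G^*(X)$. Then
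$F(\alpha)=0$ by the preceding proof, which is absurd. Hence $W$ is covered by
the subspaces $G_x\otimes\kk$, and one of them has dimension at least
$r+\chi_\pi(X)$.
\end{proof}

\section{Examples}\label{sec:examples}

Regularity of a fixed height is preserved by products. The following lemma
shows that it also passes to suitable quotients.

\begin{lemma}\label{lem:principal}
Let $p>6N$, and let $K\to Y\to X$ be a principal bundle over a simply connected
base. Assume that $K$ and~$Y$ are $p$-locally products of odd spheres of
dimensions less than~$N$ and that $\pi_n(X)$ has no $p$-torsion for $n\le N$.
Then $X$ is $p$-regular of height~$N$, and $-\chi_\pi(X)$ is the number of
factors of~$Y$ minus that of~$K$.
\end{lemma}

\begin{proof}
We localize at~$p$. Then $K$ and~$Y$ are $H$-spaces, and any basis of their
homotopy groups in degrees less than~$N$ gives a decomposition into spheres. In
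these degrees the map $\pi_*(K)\to\pi_*(Y)$ has a free cokernel. So we can
arrange that each sphere of~$K$ either maps to one of the spheres of~$Y$ or
becomes null-homotopic. In the latter case it lifts to~$\Omega X$. The
remaining spheres of~$Y$ map to~$X$. For these two families, the long exact
homotopy sequence shows that \eqref{eq:regular} is an equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Since $X/G$ is a manifold, $H_G^*(X)$ vanishes in high degrees. So
Theorem~\ref{thm:krull} gives $r\le-\chi_\pi(X)$ whenever it applies.

In case~(i), $X$ is homotopy equivalent to the quotient of a moment-angle
complex by a torus of rank~$b_2(X)$, see~\cite{Franz}. By~\cite{BBCG}, the
minimal non-faces are disjoint, and the moment-angle complex is homotopy
equivalent to a product of $k$~odd spheres of dimensions between $3$ and
$2m-1$. In case~(ii), the groups $\Gamma$ and~$K$ are $p$-locally products of
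$\rank\Gamma$ and $\rank K$ odd spheres of dimensions at most $2m-1$
\cite{Serre,Kumpel}. In both cases Lemma~\ref{lem:principal} applies with
$N=2m$.
\end{proof}

\begin{example}
Let $X$ be a simply connected quotient of $SU(2)^a\times SU(3)^b$ by a freely
acting torus of rank~$l$. This includes all products of Aloff--Wallach and
Eschenburg spaces. The space~$X$ is $p$-regular of height~$6$ for every
$p\ge37$. For these primes and all $a$, $b$ and~$l$, a $p$-torus acting freely
on~$X$ and trivially on its rational homotopy has rank at most $a+2b-l$.
\end{example}

\section{Concluding remarks}

\subsection{Non-trivial actions on homotopy}

Every non-trivial irreducible rational representation of~$G$ has dimension
$p-1$ and a kernel of corank~$1$. Applying Theorem~\ref{thm:fixed} to the
kernel of the action on~$\pi_*(X)\otimes\Q$, we get for an arbitrary free
action the weaker bound
\[
  r\le-\chi_\pi(X)+\frac{\dim\pi_*(X)\otimes\Q}{p-1}.
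\]
We do not know whether the last term can be dropped.

\subsection{Small primes}

Our results do not settle the rank conjecture for products of spheres at all
odd primes. The argument needs every cell that is not governed by the Sullivan
algebra to have excess at least~$c$. This fails once $p$ is small compared
with~$N$, already for the cell recording the $p$-fold Massey power of~$s_i$.
Example~\ref{ex:intro} shows that the failure is real for elliptic spaces in
general. A proof for all odd primes will therefore have to use a property of
products of spheres that projective spaces do not share.

\end{document}
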